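\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\hdr}{H_{\textup{dR}}}
\newcommand{\hr}{H_{\textup{rig}}}
\newcommand{\het}{H_{\textup{\'et}}}
\newcommand{\hf}{H_{\textup{f}}}
\newcommand{\ddr}{D_{\textup{dR}}}
\newcommand{\dcr}{D_{\textup{cr}}}
\newcommand{\bdr}{B_{\textup{dR}}}
\newcommand{\bcr}{B_{\textup{cr}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\nekovar}{Nekov\'a\v r}
\newcommand{\Nek}{\textup{Nek}}
\newcommand{\CG}{\textup{CG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
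\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The heights of Coleman-Gross and \nekovar]{A short proof that the
$p$-adic heights of Coleman-Gross and \nekovar\ agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A curve over a number field with good reduction above $p$ carries two
$p$-adic height pairings. The one of Coleman and Gross~\cite{CG89} is given,
at the places above $p$, by Coleman integrals of differentials of the third
kind. The one of \nekovar~\cite{Nek93} is built from the Tate module of the
jacobian by means of $p$-adic Hodge theory. Besser~\cite{Bes04}, answering a
question of Wintenberger, proved that they are equal. This note gives a
simpler proof.

Let $X$ be a smooth, proper, geometrically connected curve over a number
field $F$, and suppose that it has good reduction at every $v|p$. Both
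pairings depend on the following data.
\begin{itemize}
\item A continuous character $\ell:\mathbb{A}_F^\times/F^\times\to\Q_p$. Its
  components $\ell_v$ for $v|p$ are taken to be ramified, so that the
  Coleman-Gross pairing is defined.
\item For every $v|p$, a complement $W_v\subset\hdr^1(X_{F_v})$ to the
  holomorphic forms. It need not be isotropic.
\end{itemize}
Write $\Div_0(X)$ for the divisors of degree zero, put
$V=\het^1(\overline X,\Q_p(1))$, and let $\alpha_X:\Div_0(X)\to\hf^1(F,V)$ be
the \'etale Abel-Jacobi map. A bar denotes base change to an algebraic
closure.

\begin{theorem}[Besser]\label{main}
  If both pairings are formed with the data $(\ell,W_v)$, then for all
  $y,z\in\Div_0(X)$,
  \begin{equation*}
    h_{\Nek}(\alpha_X(y),\alpha_X(z))=h_{\CG}(y,z)\;.
  \end{equation*}
\end{theorem}

Here is the idea. Both sides depend only on divisor classes, so we may move
$y$ and $z$ until all points of their supports $Y$ and $Z$ are distinct modulo
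each $v|p$. The mixed extension that computes \nekovar's height is then
crystalline. Its de Rham module consists of classes of one-forms on $X-Y$, and
Frobenius splits it into three pieces. The three coordinates of the
Coleman-Gross form $\omega$ with residue divisor $y$ turn out to be
\begin{equation*}
  \Bigl(1,\ \Psi(\omega),\ \int_z\omega\Bigr)\;,
\end{equation*}
where $\Psi$ is the Coleman-Gross projection. Both local heights are read off
from the last coordinate.

The proof in~\cite{Bes04}, and its extension to semistable reduction
in~\cite{Bes22}, pass through the generalized jacobian of $(X,Z)$. They
identify its Tate module, Kummer map, tangent space and invariant forms, and
compare its exponential with that of Bloch and Kato. They also treat the
non-crystalline part of the extension separately, use the double index,
dualize \nekovar's splitting, and exchange $y$ and $z$ by a reciprocity law.
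None of these steps occurs here. Beyond the constructions of the two pairings,
our one deep input is the crystalline comparison theorem for relative
cohomology. Besser applies it to the pair $(X,Z)$, while we need it for the
open pair $(X-Y,Z)$.

Several ingredients have precedents. Lemma~\ref{linear} is a form of the
formula for \nekovar's local height in terms of filtered $\varphi$-modules
that is used in quadratic Chabauty~\cite{BDMTV19}. Regarding a Coleman
integral as a Frobenius equivariant splitting is the simplest case of the
viewpoint of~\cite{Bes02}. The closest work in method is that of Bordignon and
Hassan~\cite{BH26}. They use the filtered $(\varphi,N)$-module of the same
relative cohomology group, with coefficients, to compute heights on
$p$-adically uniformized Shimura curves.

Sections~\ref{sec:cg} and~\ref{sec:nek} recall the two pairings and dispose of
the places away from $p$. Sections~\ref{sec:linear} and~\ref{sec:int} carry
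out the computation above. Section~\ref{sec:end} moves the divisors.

\section{The pairing of Coleman and Gross}\label{sec:cg}

The pairing $h_{\CG}$ constructed in~\cite{CG89} is a biadditive pairing on
linear equivalence classes of divisors of degree zero. On representatives
$y,z$ with disjoint supports it is a sum $\sum_v h_{\CG}^v(y,z)$ over the
finite places. When a place $v$ is fixed we work over $K=F_v$, write $\varpi$
for a uniformizer, and mark closed fibers by a subscript $s$.

Let $v\nmid p$. On a regular proper model of $X$ over $\O_K$, extend $y$ to a
$\Q$-divisor $\tilde y$ of degree zero on every component of the closed fiber,
and let $\tilde z$ be the closure of $z$. Then
\begin{equation}\label{cgaway}
  h_{\CG}^v(y,z)=\ell_v(\varpi)\,(\tilde y\cdot\tilde z)\;.
\end{equation}

Let $v|p$, and fix a smooth proper model $\XX=\XX_v$ over $\O_K$. Write
$\ell_v=t_v\circ\log$, where $t_v:K\to\Q_p$ is $\Q_p$-linear and $\log$ is a
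branch of the logarithm. A form $\omega$ with at most simple poles has a class
in $\hr^1(\UU_s/K)$, for any dense affine open $\UU_s\subset\XX_s$ avoiding
the reductions of its poles. This group is the de Rham cohomology of the
corresponding wide open space. The Coleman-Gross projection is the unique
Frobenius equivariant retraction
\begin{equation*}
  \Psi:\hr^1(\UU_s/K)\to\hdr^1(X)
\end{equation*}
of the restriction map. (This description, which comes from~\cite{Bes05}, is
also the one by which the pairing is set up in~\cite{Bes04}.) There is a unique
form $\omega_y$ with at most simple poles such that $\res\omega_y=y$ and
$\Psi(\omega_y)\in W_v$, and
\begin{equation}\label{cgp}
  h_{\CG}^v(y,z)=t_v\Bigl(\int_z\omega_y\Bigr)\;.
\end{equation}

We use only the defining properties of the Coleman integral~\cite{CdS88}. Let
$\UU=\operatorname{Spec}A$ be open in $\XX$, let $A^\dagger$ be the weak
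completion of $A$, and suppose that the points of $z$ reduce into $\UU_s$.
Then $\int_z$ is a $K$-linear functional on $\Omega^1_{A^\dagger}\otimes K$,
and
\begin{equation}\label{coleman}
  \int_z df=f(z)\;,\qquad \int_z\phi^\ast\eta=\int_{\phi(z)}\eta
\end{equation}
for $f\in A^\dagger\otimes K$ and for any $\O_K$-linear lift $\phi$ to
$A^\dagger$ of a power of Frobenius. Here $f(z)=\sum n_Pf(P)$ if
$z=\sum n_PP$ over $\overline K$.

\section{The pairing of \nekovar\ and the mixed extension of two divisors}
\label{sec:nek}

Let $y,z\in\Div_0(X)$ be nonzero, with disjoint supports $Y$ and $Z$. Put
$U=X-Y$ and let $H=\het^1(\overline U;\overline Z,\Q_p(1))$ be the cohomology
of $\overline U$ relative to $\overline Z$. There are exact sequences
\begin{equation}\label{seqs}
\begin{gathered}
  0\to\Q_p(1)^{\overline Z}/\Q_p(1)\xrightarrow{\ \partial\ }H\to
  \het^1(\overline U,\Q_p(1))\to0\;,\\
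  0\to V\to\het^1(\overline U,\Q_p(1))\xrightarrow{\res}
  (\Q_p^{\overline Y})_0\to0\;.
\end{gathered}
\end{equation}
The map $\partial$ is the connecting homomorphism, the subscript $0$ means
degree zero, and $\res$ sends the Kummer class of a unit on $\overline U$ to
its divisor. Define
\begin{equation}\label{defE}
  E=\{x\in H:\ \res x\in\Q_p\,y\}\,\big/\,\{\partial c:\ c(z)=0\}\;,
\end{equation}
and let $E_2\subset E$ be the kernel of $\res$. The identifications
$\partial c\mapsto c(z)$ and $y\mapsto1$ give exact sequences of Galois
representations
\begin{equation*}
  0\to\Q_p(1)\xrightarrow{j}E_2\xrightarrow{\pi}V\to0\;,\qquad
  0\to E_2\to E\to\Q_p\to0\;.
\end{equation*}

This is the mixed extension of $y$ and $z$~\cite[5.6]{Nek93}. \nekovar's
construction attaches to it a class $c_v\in H^1(F_v,\Q_p(1))$ for each finite
place $v$, and
\begin{equation}\label{neksum}
  h_{\Nek}(\alpha_X(y),\alpha_X(z))=\sum_v\ell_v(c_v)\;,
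\end{equation}
where $\ell_v$ is viewed as a functional on $H^1(F_v,\Q_p(1))$ by Kummer
theory. The overall sign of $h_{\Nek}$ is a convention, since it changes with
the order of the cup product used to identify $V$ with $V^\ast(1)$. We
normalize it as in~\cite{Bes04}.

Let $[E]\in H^1(K,E_2)$ be the class of $E$ over $K=F_v$. If $v\nmid p$, then
$H^0(K,V)=H^1(K,V)=0$, and $c_v$ is defined by $j(c_v)=[E]$. The next
statement is known~\cite[II.2.16]{Nek95}. We include the argument only to
check the sign.

\begin{proposition}\label{away}
  If $v\nmid p$, then $\ell_v(c_v)=h_{\CG}^v(y,z)$.
\end{proposition}
\begin{proof}
Let $\XX$ be the regular model used in~\eqref{cgaway}. Since the residue field
is finite, the line bundle of some multiple of $\tilde y$ is trivial on
$\XX_s$. By proper base change the class of $\tilde y$ in
$\het^2(\XX,\Q_p(1))$ vanishes. Its class with supports in $\XX-U$ is
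therefore the boundary of some $a\in\het^1(U,\Q_p(1))$, with boundaries
normalized in the same way as $\res$.

Regard $a$ as a torsor and choose a trivialization $\tau$ of it over
$\overline Z$. This gives $\epsilon\in H$ with $\res\epsilon=y$ and
$\sigma\epsilon-\epsilon=\partial(\sigma\tau-\tau)$ for
$\sigma\in\operatorname{Gal}(\overline K/K)$. Hence
$c_v=\sum n_P\operatorname{cor}_{K(P)/K}(a|_P)$, where $z=\sum n_PP$ as a sum
of closed points. Pulling back the boundary of $a$ to $\O_{K(P)}$ shows that
$\operatorname{cor}_{K(P)/K}(a|_P)$ has valuation $\tilde y\cdot\tilde P$. So
$c_v$ has valuation $\tilde y\cdot\tilde z$, and $\ell_v$ is unramified.
\end{proof}

Above $p$ it will be enough to treat divisors of the following kind.

\begin{definition}
  Nonzero divisors $y,z\in\Div_0(X)$ with disjoint supports $Y,Z$ are \emph{in
  good position} at $v|p$ if the closure of $Y\cup Z$ in $\XX_v$ is \'etale
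  over $\O_{F_v}$.
\end{definition}

\begin{theorem}\label{local}
  If $y$ and $z$ are in good position at $v|p$, then
  $\ell_v(c_v)=h_{\CG}^v(y,z)$.
\end{theorem}

This is proved in the next two sections, in which $v|p$ is fixed.

\section{The local height of a crystalline mixed extension}\label{sec:linear}

We recall the definition of $c_v$ in the only case we need, that in which $E$
is crystalline. Let $K_0$ be the maximal unramified subfield of $K$ and let
$q=p^r$ be a power of the order of the residue field. Then
$\Phi=\varphi^r\otimes1$ is a $K$-linear operator on
$\ddr(E)=\dcr(E)\otimes_{K_0}K$. It acts by $1$ on $\ddr(\Q_p)=K$ and by
$q^{-1}$ on $\ddr(\Q_p(1))=K$. By Weil's theorem its eigenvalues on
$\ddr(V)=\hdr^1(X)$ have complex absolute value $q^{-1/2}$. The filtration
$E\supset E_2\supset\Q_p(1)$ therefore gives a unique $\Phi$-equivariant
splitting
\begin{equation}\label{split}
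  \ddr(E)=\ddr(\Q_p)\oplus\ddr(V)\oplus\ddr(\Q_p(1))
  =K\oplus\hdr^1(X)\oplus K\;.
\end{equation}
The summands are kernels of polynomials in $\Phi$ with rational coefficients,
so they come from $\varphi$-stable summands of $\dcr(E)$.

For a de Rham representation $M$, the exponential
$\exp:\ddr(M)\to H^1(K,M)$ is induced by the connecting map of
\begin{equation*}
  0\to M\to\bcr^{\varphi=1}\otimes M\to(\bdr/\bdr^+)\otimes M\to0\;.
\end{equation*}
For $M=V$ it maps $W_v\cong\ddr(V)/\Fil^0$ isomorphically onto $\hf^1(K,V)$.
For $M=\Q_p(1)$ it sends $\log u$ to the Kummer class of $u\in\O_K^\times$, so
that $\ell_v\circ\exp=t_v$. See~\cite[\S3]{BK90} for these facts.

\nekovar~\cite[\S4]{Nek93} lifts $\pi[E]\in\hf^1(K,V)$ to $\hf^1(K,E_2)$ by
means of $W_v$ and Frobenius, and takes for $c_v$ the difference between $[E]$
and this lift. That is, $c_v$ is defined by
\begin{equation}\label{defc}
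  [E]=\exp(0,w,0)+j(c_v)\quad\text{with }w\in W_v\;.
\end{equation}
This equation determines $w$, as one sees by applying $\pi$. It then
determines $c_v$, because $H^0(K,V)=0$.

\begin{lemma}\label{linear}
  If $e=(1,w,c)$ lies in $\Fil^0\ddr(E)$ and $w\in W_v$, then
  $\ell_v(c_v)=t_v(c)$.
\end{lemma}
\begin{proof}
Let $\epsilon\in E$ lift $1\in\Q_p$. The element $e_0=(1,0,0)$ of $\dcr(E)$ is
fixed by $\varphi$. Since $\epsilon$, $e_0$ and $e$ all lift $1$,
\begin{equation*}
  \epsilon-e_0\in\bcr^{\varphi=1}\otimes E_2\;,\qquad
  \epsilon-e\in\bdr^+\otimes E_2\;.
\end{equation*}
Thus $\epsilon-e_0$ is congruent to $e-e_0=(0,w,c)$ modulo
$\bdr^+\otimes E_2$. By definition, $\exp(0,w,c)$ is then the class of the
cocycle $\sigma\mapsto(\sigma-1)(\epsilon-e_0)=(\sigma-1)\epsilon$, which is
$[E]$. Comparing with~\eqref{defc} gives $c_v=\exp(c)$.
\end{proof}

\section{The Coleman integral as a Frobenius projection}\label{sec:int}

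Suppose that $y$ and $z$ are in good position at $v$. The closures $\cy$ and
$\cz$ of $Y$ and $Z$ are then disjoint, and finite \'etale over $\O_K$. Write
$\UU=\XX-\cy=\operatorname{Spec}A$ and let $I\subset A$ be the ideal of $\cz$.
As $\UU$ is affine, the de Rham and rigid cohomologies of the pair are
\begin{equation*}
  \hdr^1(U;Z)=(\Omega^1_A/dI)\otimes K\;,\qquad
  \hr^1(\UU_s;\cz_s/K)=\bigl(\Omega^1_{A^\dagger}/d(IA^\dagger)\bigr)\otimes K\;.
\end{equation*}
The natural map from the first to the second is an isomorphism, by the
corresponding statement for $U$ alone~\cite{BC94} and the five lemma. In the
de Rham counterparts of~\eqref{seqs}, $\res$ is the residue divisor, and
$\partial c=df$ for any function $f$ on $U$ with $f|_Z=c$.

In this situation the crystalline comparison theorem reads as follows.

\begin{theorem}\label{comparison}
  The representation $H$ is crystalline, and there is a natural isomorphism
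  $\ddr(H)\cong\hdr^1(U;Z)$ which carries the sequences~\eqref{seqs} to their
  de Rham counterparts. Under it, $\Fil^0$ is the space of forms on $U$ with
  at most simple poles along $Y$, and $q\Phi$ is the $q$-power Frobenius of
  $\hr^1(\UU_s;\cz_s/K)$.
\end{theorem}

The comparison theorem for cohomology with partial supports is stated
in~\cite{Yam11}. A proof is provided by~\cite[\S3]{Bei13}, where the period
isomorphism is functorial on the level of complexes and so applies to
$Z\hookrightarrow U$. See~\cite[\S4]{DN18} for pairs and for Gysin maps, and
\cite{Niz20} for the agreement with the period map of Faltings. For our smooth
model the Hyodo-Kato cohomology of these references is log crystalline
cohomology, with zero monodromy, and it agrees with rigid cohomology
by~\cite{Shi02}. The factor $q$ and the index of the filtration come from the
Tate twist.

Choose $q$ so that the $q$-power Frobenius is the identity on $\cz_s$.

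\begin{lemma}\label{integral}
  Coleman integration over $z$ defines a functional on $\hdr^1(U;Z)$, and
  \begin{equation*}
    \int_z\partial c=c(z)\;,\qquad\int_z\Phi\eta=q^{-1}\int_z\eta\;.
  \end{equation*}
\end{lemma}
\begin{proof}
The formula $\int_zdf=f(z)$ shows that $\int_z$ vanishes on $d(IA^\dagger)$
and gives the first identity.

For the second we use a lift of Frobenius that fixes $Z$. The $q$-th power map
$A^\dagger\to A/\varpi A$ and the projection $A^\dagger\to A/I$ agree modulo
$(\varpi,I)$, by the choice of $q$. Together they define an $\O_K$-algebra
homomorphism $A^\dagger\to A^\dagger/J$, where
$J=\varpi A^\dagger\cap IA^\dagger$. Since $A$ is smooth and
$J\subset\varpi A^\dagger$, it lifts to an endomorphism $\phi$ of
$A^\dagger$~\cite[\S2.4]{vdP86}. Thus $\phi$ lifts the $q$-power Frobenius and
is the identity on $\cz$. It therefore induces the Frobenius $q\Phi$ of the
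pair, and $\phi(z)=z$. Now~\eqref{coleman} gives
$\int_z\phi^\ast\eta=\int_z\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Theorem~\ref{comparison} and~\eqref{defE}, $E$ is crystalline and
\begin{equation*}
  \ddr(E)=\{\eta\in\hdr^1(U;Z):\ \res\eta\in Ky\}\,\big/\,
  \{\partial c:\ c(z)=0\}\;.
\end{equation*}
Consider the map
\begin{equation*}
  \ddr(E)\to\ddr(\Q_p)\oplus\ddr(V)\oplus\ddr(\Q_p(1))\;,\qquad
  \eta\mapsto\Bigl(\lambda,\ \Psi(\eta),\ \int_z\eta\Bigr)\;,
\end{equation*}
where $\res\eta=\lambda y$, and $\Psi$ is applied to the image of $\eta$ in
$\hr^1(\UU_s/K)$. Each component is well defined, commutes with $\Phi$, and
induces the identity on the corresponding graded piece of $\ddr(E)$. This is
clear for the first, is the definition of $\Psi$ for the second, and is
Lemma~\ref{integral} for the third. By uniqueness, the map is the
splitting~\eqref{split}.

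The form $\omega_y$ has simple poles and residue divisor $y$, so it defines an
element of $\Fil^0\ddr(E)$. Its coordinates are
$(1,\Psi(\omega_y),\int_z\omega_y)$, and $\Psi(\omega_y)\in W_v$.
Lemma~\ref{linear} gives $\ell_v(c_v)=t_v(\int_z\omega_y)$, which
is~\eqref{cgp}.
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

\begin{lemma}\label{moving}
  Let $y,z\in\Div_0(X)$. For some $N\ge1$, the divisors $Ny$ and $Nz$ are
  linearly equivalent to divisors $y',z'\in\Div_0(X)$ that are in good
  position at every $v|p$.
\end{lemma}
\begin{proof}
Take a line bundle $L$ on $X$ of degree $m>0$, put
\begin{equation*}
  L_1=L(y),\quad L_2=L,\quad L_3=L(z),\quad L_4=L\;,
\end{equation*}
and extend these bundles to each $\XX_v$. Let $C_v$ be the closed fiber of
$\XX_v$, and choose a finite separable map $f_v:C_v\to\mathbb{P}^1$, of degree
$n_v$ say. If $N$ is divisible by all the integers $n_v\cdot\#\Pic^0(C_v)$,
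then
\begin{equation*}
  L_i^{N}|_{C_v}\cong f_v^\ast\O(Nm/n_v)\qquad(1\le i\le4)\;.
\end{equation*}
Take such an $N$ so large that $Nm>2g-2$, where $g$ is the genus, and that
for each $v$ there are four distinct closed points of degree $Nm/n_v$ in
$\mathbb{P}^1$ outside the branch locus of $f_v$. Their preimages are four
disjoint reduced divisors on $C_v$, and the $i$-th is cut out by a section
$s_{i,v}$ of $L_i^N|_{C_v}$.

Since $H^1(C_v,L_i^N)=0$, the section $s_{i,v}$ lifts to $\XX_v$. Its lifts
form an open subset of $H^0(X,L_i^N)\otimes_FF_v$. By weak approximation, some
$s_i\in H^0(X,L_i^N)$ lifts $s_{i,v}$ for every $v|p$. The zero scheme of
$s_1s_2s_3s_4$ on $\XX_v$ is finite and flat with reduced closed fiber, hence
\'etale. So we may take $y'=\operatorname{div}s_1-\operatorname{div}s_2$ and
$z'=\operatorname{div}s_3-\operatorname{div}s_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
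Both sides are biadditive and depend only on the classes of $y$ and $z$.
Replacing $(y,z)$ by the pair $(y',z')$ of Lemma~\ref{moving} therefore
multiplies both by $N^2$. For that pair, Proposition~\ref{away} and
Theorem~\ref{local} identify the sum~\eqref{neksum}, term by term, with
$\sum_vh_{\CG}^v(y',z')=h_{\CG}(y',z')$.
\end{proof}

\begin{thebibliography}{BDMTV19}

\bibitem[BDMTV19]{BDMTV19}
J.~S. Balakrishnan, N.~Dogra, J.~S. M\"uller, J.~Tuitman and J.~Vonk,
\emph{Explicit Chabauty-Kim for the split Cartan modular curve of level 13},
Ann. of Math. \textbf{189} (2019), 885--944.

\bibitem[BC94]{BC94}
F.~Baldassarri and B.~Chiarellotto, \emph{Algebraic versus rigid cohomology
with logarithmic coefficients}, Barsotti Symposium in Algebraic Geometry,
Academic Press, 1994, 11--50.

\bibitem[Bei13]{Bei13}
A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. \textbf{1}
(2013), 1--51; arXiv:1111.3316.

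\bibitem[Bes02]{Bes02}
A.~Besser, \emph{Coleman integration using the Tannakian formalism}, Math.
Ann. \textbf{322} (2002), 19--48.

\bibitem[Bes04]{Bes04}
A.~Besser, \emph{The $p$-adic height pairings of Coleman-Gross and of
\nekovar}, Number theory, CRM Proc. Lecture Notes \textbf{36}, Amer. Math.
Soc., 2004, 13--25; arXiv:math/0209006.

\bibitem[Bes05]{Bes05}
A.~Besser, \emph{$p$-adic Arakelov theory}, J. Number Theory \textbf{111}
(2005), 318--371.

\bibitem[Bes22]{Bes22}
A.~Besser, \emph{$p$-adic heights and Vologodsky integration}, J. Number
Theory \textbf{239} (2022); arXiv:1711.06957.

\bibitem[BK90]{BK90}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives},
The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem[BH26]{BH26}
P.~Bordignon and H.~Hassan, \emph{$p$-adic higher Green functions and heights
on Shimura curves}, arXiv:2612.06009.

\bibitem[CdS88]{CdS88}
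R.~Coleman and E.~de~Shalit, \emph{$p$-adic regulators on curves and special
values of $p$-adic $L$-functions}, Invent. Math. \textbf{93} (1988), 239--266.

\bibitem[CG89]{CG89}
R.~Coleman and B.~Gross, \emph{$p$-adic heights on curves}, Algebraic number
theory, Adv. Stud. Pure Math. \textbf{17}, 1989, 73--81.

\bibitem[DN18]{DN18}
F.~D\'eglise and W.~Nizio{\l}, \emph{On $p$-adic absolute Hodge cohomology and
syntomic coefficients, I}, Comment. Math. Helv. \textbf{93} (2018), 71--131;
arXiv:1508.02567.

\bibitem[Nek93]{Nek93}
J.~\nekovar, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des
Nombres, Paris, 1990--91, Progr. Math. \textbf{108}, Birkh\"auser, 1993,
127--202.

\bibitem[Nek95]{Nek95}
J.~\nekovar, \emph{On the $p$-adic height of Heegner cycles}, Math. Ann.
\textbf{302} (1995), 609--686.

\bibitem[Niz20]{Niz20}
W.~Nizio{\l}, \emph{On uniqueness of $p$-adic period morphisms, II}, Compos.
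Math. \textbf{156} (2020); arXiv:1804.03873.

\bibitem[Shi02]{Shi02}
A.~Shiho, \emph{Crystalline fundamental groups II. Log convergent cohomology
and rigid cohomology}, J. Math. Sci. Univ. Tokyo \textbf{9} (2002), 1--163.

\bibitem[vdP86]{vdP86}
M.~van der Put, \emph{The cohomology of Monsky and Washnitzer}, M\'em. Soc.
Math. France \textbf{23} (1986), 33--59.

\bibitem[Yam11]{Yam11}
G.~Yamashita, \emph{$p$-adic Hodge theory for open varieties}, C. R. Math.
Acad. Sci. Paris \textbf{349} (2011), 1127--1130.

\end{thebibliography}
\end{document}
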